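# Exact Asymptotics of Component-wise Ruin Probabilities and Passage Times in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $M$ be the vector of all-time maxima of the coordinates of a $d$-dimensional random walk or Lévy process. Under Cramér-type conditions we find the exact asymptotics of $\mathbb P\{M>x\}$ along every positive direction and for every $d$, including all critical cases. For Brownian motion this was known for $d=2$, with one critical case left open. We also obtain the joint limit law of the conditional first and last passage times, which may be non-Gaussian. The same proof gives the joint tail of perpetuities with positive diagonal coefficients. The method is to rewrite ruin as an exceedance of a field with $d$ time parameters and to analyse this field in windows around its dominating points.

**Key Words:** component-wise ruin; Cramér–Lundberg asymptotics; passage times; reflected process; parallel queues; perpetuity; Pickands constant.

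**AMS Classification:** Primary 60G70; secondary 60F10, 60G51, 60K25.

## 1 Introduction and Main Result

Let $(\xi(k),\eta(k))$, $k\ge1$, be independent copies of a random element $(\xi,\eta)$ of $\mathbb R^d\times\mathbb R^d$. Put $S(k)=\xi(1)+\dots+\xi(k)$ and $Y(k)=S(k-1)+\eta(k)$. We study the vector $M$ given by
$$M_i=\sup_{k\ge1}Y_i(k)\quad\text{(maximum model)}\qquad\text{or}\qquad M_i=\ln\sum_{k\ge1}e^{Y_i(k)}\quad\text{(sum model)}.\tag{1}$$
Inequalities between vectors are meant coordinate-wise.

For a Lévy process $X$, the choice $\xi=X(1)$, $\eta_i=\sup_{s\le1}X_i(s)$ gives $M_i=\sup_{s\ge0}X_i(s)$. Then $\mathbb P\{M>x\}$ is the probability that each of $d$ dependent insurance lines is ruined, not necessarily at the same time. It is also the stationary tail of $X$ reflected orthogonally in the orthant, that is, of $d$ parallel queues with dependent input. In the sum model $U=(e^{M_i})_i$ solves $U\overset d=\operatorname{diag}(e^{\xi})U+e^{\eta}$, as do the squared volatilities of diagonal GARCH(1,1) models.

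For $d=1$ the tail is given by the Cramér–Lundberg theorem and by Kesten (1973) and Goldie (1991). The conditional ruin time is asymptotically Gaussian; see Siegmund (1975). Simultaneous ruin in higher dimension involves only one time parameter and is treated by Collamore (1996), Dębicki et al. (2018) and Pan and Borovkov (2019).

For component-wise ruin, logarithmic asymptotics in the Gaussian case are given by Dębicki et al. (2010, 2019). Exact asymptotics have been found for $d=2$:

- Dębicki, Ji and Rolski (2020) treat correlated Brownian motions, except for one critical correlation. For a finite horizon see Dębicki, Hashorva and Krystecki (2020).
- Avram et al. (2008) treat two lines driven by one Lévy process.
- Flatto and Hahn (1984) and Franceschi and Kourkova (2017) study reflected processes in the quadrant by complex analysis.
- In the sum model, Mentemeier and Wintenberger (2022) prove asymptotic independence, and Damek and Mentemeier (2025) study the finer joint tail of two coordinates.

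For $d\ge3$ we know of no exact result without special structure, such as independent or ordered coordinates, even for Brownian motion.

We solve the problem in every dimension by carrying over the idea that Hashorva and Ji (2014) used for $\gamma$-reflected fractional Brownian motion. They express the passage event through a field with an extra time parameter and evaluate it on a level-dependent window around the dominating point. One direction yields a Pickands constant and a Gaussian integral, the other yields a Piterbarg constant, and the window determines the law of the passage times. Our field has $d$ time parameters and need not be Gaussian. The main task is to decide which directions are of which kind.

Let $\kappa(\theta)=\ln\mathbb E e^{\theta\cdot\xi}$ and $K=\{\theta\ge0:\kappa(\theta)\le0\}$. We write $|\cdot|$ for the maximum norm and assume the following.

**A1.** $\mathbb E\xi_i<0$ for all $i$, and $K$ is bounded.

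**A2.** For each $\theta\in K$ there is $c>0$ with $\mathbb E\exp\big(\theta\cdot(\xi\vee\eta)+c|\xi|+c|\eta|\big)<\infty$.

**A3.** One of the following holds.

- *Non-lattice case:* $|\mathbb Ee^{\mathrm iz\cdot\xi}|<1$ for all $z\ne0$.
- *Lattice case:* we are in the maximum model, $\xi,\eta$ and the thresholds $x$ lie in $\mathbb Z^d$, and $|\mathbb Ee^{\mathrm iz\cdot\xi}|<1$ for $z\notin2\pi\mathbb Z^d$.

Thus $K$ is compact, and near $K$ the function $\kappa$ is smooth with positive definite Hessian. For a Lévy process with Lévy measure $\Pi$, separating the large jumps shows that A2 holds if each $\theta\in K$ admits $c>0$ with $\int_{|z|>1}e^{\theta\cdot z^++c|z|}\,\Pi(dz)<\infty$. Every non-degenerate Brownian motion with negative drifts satisfies A1–A3.

Fix a direction $a\in(0,\infty)^d$. Let $\theta_A$ be $\theta$ with the coordinates outside $A$ set to zero. For a permutation $\sigma$ put $\sigma[l]=\{\sigma(l),\dots,\sigma(d)\}$, and define
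$$K_\sigma=\{\theta\ge0:\ \kappa(\theta_{\sigma[l]})\le0,\ l=1,\dots,d\},\qquad \gamma=\min_\sigma\max_{\theta\in K_\sigma}a\cdot\theta>0 .\tag{2}$$
For $\lambda\in K$ with support $I$, and $t\in(0,\infty)^I$, set
$$\theta(s)=\lambda_{\{i\in I:\,t_i>s\}},\qquad \varphi(s)=\int_0^s\nabla\kappa(\theta(r))\,dr .$$
We call $\omega=(\lambda,t)$ a *scenario* if $a\cdot\lambda=\gamma$ and
$$\kappa(\theta(s))=0\ \ (s\ge0),\qquad \varphi_i(t_i)=a_i\ \ (i\in I),\qquad \max_s\varphi_j(s)\ge a_j\ \ (j\notin I).$$
The path $\varphi$ is a cheapest route to ruin. The Appendix shows how to obtain the scenarios from the solutions and Lagrange multipliers of (2).

A set $A\subset I$ is *compatible* if $t_i\ge t_j$ for all $i\in A$ and $j\in I\setminus A$. It is *tight* if it is non-empty and compatible and $\kappa(\lambda_A)=0$. Let $m$ be the largest number of sets in a strictly nested chain of tight sets, and put
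$$\beta_\omega=|I|-m\in\{0,\dots,d-1\}.$$
The scenario is *regular* if every tight set has the form $\{i:t_i>s\}$ and $\max\varphi_j>a_j$ for all $j\notin I$.

Finally, let $N_i$ be the first time at which $Y_i$ attains its maximum. Let $\tau_i^-$ and $\tau_i^+$ be the first and the last $k$ with $Y_i(k)>x_i$.

**Theorem 1.1.** *Assume A1–A3, and let $x=au+y\sqrt u+o(\sqrt u)$ as $u\to\infty$, with $y\in\mathbb R^d$.*

*(i) There are at least one and at most $d!$ scenarios, and in both models*
$$\mathbb P\{M>x\}=\sum_{\omega=(\lambda,t)}C_\omega(y)\,u^{-\beta_\omega/2}e^{-\lambda\cdot x}\,(1+o(1)).\tag{3}$$
*Here $C_\omega(y)\in(0,\infty)$ is the total mass of the measure $\nu_\omega$ defined in (6).*

*(ii) In the maximum model, let $E_\omega=\{M>x,\ |N_I-ut|\le u^{2/3}\}$. Given $M>x$, exactly one of these events occurs with probability tending to one. The probability of $E_\omega$ is asymptotic to the corresponding term of (3). Given $E_\omega$,*
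$$\Big(\frac{\tau_I^--ut}{\sqrt u},\ \frac{\tau_I^+-ut}{\sqrt u}\Big)\xrightarrow{d}(\mathcal N,\mathcal N),\qquad \mathcal N\sim\nu_\omega/C_\omega(y).$$
*If $\omega$ is regular, then $\mathcal N$ is Gaussian of rank $m$, and $\mathcal N_i=\mathcal N_j$ whenever $t_i=t_j$.*

**Remarks.** a) In the non-lattice case, $\mathbb P\{M>au\}\sim Cu^{-\beta/2}e^{-\gamma u}$ with $\beta=\min_\omega\beta_\omega$. The parameter $y$ describes the crossover near directions at which the form of the asymptotics changes.

b) For perpetuities, (3) gives for $z\in(0,\infty)^d$, as $s\to\infty$,
$$\mathbb P\{U_i>z_is^{a_i},\ i\le d\}\sim s^{-\gamma}(\ln s)^{-\beta/2}\sum_{\omega:\,\beta_\omega=\beta}C_\omega(0)\prod_iz_i^{-\lambda_i}.$$

c) The dominating point is not assumed to be unique or non-degenerate. Examples 2.4 cover the open Brownian case and the Flatto–Hahn model with $d$ servers.

Section 2 introduces the field and the constants, states the window theorem and deduces Theorem 1.1. Section 3 proves the window theorem. The Appendix contains the convex analysis and a local limit lemma.

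## 2 Further Results and Proof of Theorem 1.1

Below, $C$ and $c$ are positive constants that may change from line to line.

In the maximum model, $M>x$ means that the field
$$n\mapsto(Y_1(n_1),\dots,Y_d(n_d)),\qquad n\in\mathbb N^d,$$
exceeds $x$ somewhere. Its dominating points, on the scale $n/u$, form the compact set
$$\mathcal O=\bigcup_\omega\mathcal O_\omega,\qquad \mathcal O_\omega=\{s\in(0,\infty)^d:\ \varphi_i(s_i)\ge a_i\text{ for all }i\le d\}.$$
Say that $\sigma$ *orders* $s\in[0,\infty)^d$ if $s_{\sigma(1)}\le\dots\le s_{\sigma(d)}$. In that case put, with $s_{\sigma(0)}=0$,
$$F_{\sigma,s}(\theta)=a\cdot\theta-\sum_{l=1}^d(s_{\sigma(l)}-s_{\sigma(l-1)})\,\kappa(\theta_{\sigma[l]}).$$
Let $\lambda^\sigma$ be a maximiser of $a\cdot\theta$ on $K_\sigma$. The following lemma is proved in the Appendix.

**Lemma 2.1.** *The number of scenarios lies between $1$ and $d!$. Every scenario $\omega=(\lambda,t)$ satisfies (i)–(iii), and (iv) holds.*

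*(i) $\varphi_i(s)<a_i$ for $i\in I$ and $s\ne t_i$. If $\omega'\ne\omega$, then no $s\in\mathcal O_{\omega'}$ has $s_I=t$.*

*(ii) $\kappa(\lambda_A)\le0$ for all compatible $A$. Suppose that $\kappa(\lambda_A)=0$, $i\in I$, and both $A\cup\{i\}$ and $A\setminus\{i\}$ are compatible. Then $\partial_i\kappa(\lambda_A)$ is positive if $i\in A$ and negative otherwise.*

*(iii) $\lambda$ is the unique maximiser of $a\cdot\theta$ on some $K_\sigma$. The vector $t$ is determined by $\lambda$ and any enumeration of $I$ along which $t$ is non-decreasing.*

*(iv) If $\sigma$ orders $s\notin\mathcal O$, then there are $\theta\ge0$ arbitrarily close to $\lambda^\sigma$ with $F_{\sigma,s}(\theta)>\gamma$.*

We now define the constants. Fix a scenario and a longest chain $\mathbf A$ of tight sets,
$$I=A_1\supsetneq\dots\supsetneq A_m\supsetneq A_{m+1}:=\emptyset,\qquad B_b=A_b\setminus A_{b+1}.$$
Each non-empty set $\{i:t_i>s\}$ is tight and comparable with every compatible set, so it belongs to $\mathbf A$. Hence $t$ takes a single value $s_b$ on $B_b$, and $0=s_0<s_1\le\dots\le s_m$. Every set strictly between $A_{b+1}$ and $A_b$ is compatible but not tight.

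Let $M_i[1,T]$ be defined as in (1) with $k\le T$. The Pickands-type constants are
$$\mathcal H_{\mathbf A,b}=\lim_{T\to\infty}\frac1T\,\mathbb E\exp\Big(\sum_{i\in B_b}\lambda_iM_i[1,T]+\lambda_{A_{b+1}}\cdot S(T)\Big).\tag{4}$$

Let $G$ be a continuous centred Gaussian process with independent increments and $\operatorname{Cov}G(s)=\int_0^s\nabla^2\kappa(\theta(r))\,dr$. For $h\in\mathbb R^m$ put $h_0=0$ and
$$v_b=\nabla\kappa(\lambda_{A_b}),\qquad D_b(h)=\sum_{l=1}^b(h_l-h_{l-1})v_l-y .$$
For $i\in B_b$ let $Z_i(h)=G_i(s_b)+D_{b,i}(h)$. For $j\notin I$ let $Z_j(h)=\infty$ if $\max\varphi_j>a_j$, and otherwise let
$$Z_j(h)=\sup\{G_j(s)+D_{b,j}(h):\ 1\le b\le m,\ s\in(s_{b-1},s_b)\cup\{s_b\},\ \varphi_j(s)=a_j\}.$$
The Gaussian vector $Z_I(h)$ has a non-singular covariance matrix $\Gamma$, since $s_1>0$. With $f_h$ its density, set
$$\psi_{\mathbf A}(h)=f_h(0)\,\mathbb P\{Z_j(h)>0\text{ for all }j\notin I\mid Z_I(h)=0\}.\tag{5}$$

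Let $\mathcal C_{\mathbf A}=\{h:\ h_b<h_{b+1}\text{ whenever }s_b=s_{b+1}\}$, and define $\hat h\in\mathbb R^I$ by $\hat h_i=h_b$ for $i\in B_b$. Put $\bar\lambda_i=\lambda_i$ in the non-lattice case and $\bar\lambda_i=e^{\lambda_i}-1$ in the lattice case. The measure $\nu_\omega$ on $\mathbb R^I$ is given by
$$\int F\,d\nu_\omega=\sum_{\mathbf A}\frac{\prod_{b\le m}\mathcal H_{\mathbf A,b}}{\prod_{i\in I}\bar\lambda_i}\int_{\mathcal C_{\mathbf A}}F(\hat h)\,\psi_{\mathbf A}(h)\,dh,\tag{6}$$
where the sum runs over all longest chains.

A regular scenario has one longest chain, and $\mathcal C_{\mathbf A}=\mathbb R^m$. Write $\mathbb EZ_I(h)=Lh-y_I$. The matrix $L$ has rank $m$, because $v_{b,i}>0$ for $i\in B_b$ by Lemma 2.1(ii). So $\nu_\omega$ is a multiple of a Gaussian law, and
$$C_\omega(0)=\frac{\prod_b\mathcal H_{\mathbf A,b}}{\prod_i\bar\lambda_i}\,\big((2\pi)^{\beta_\omega}\det\Gamma\,\det(L^\top\Gamma^{-1}L)\big)^{-1/2}.$$

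Choose $\varepsilon>0$ with $\mathcal O\subset[3\varepsilon,\infty)^d$ and put $q=\lfloor\varepsilon u\rfloor$. Define $M'$ and $N'$ like $M$ and $N$, using only the times $k>q$.

**Theorem 2.2.** *Under the assumptions of Theorem 1.1, fix a scenario $\omega$. The limits (4) exist and lie in $(0,\infty)$, and $\nu_\omega$ is finite and non-zero. For all small $\delta>0$ and all bounded continuous $F$,*
$$u^{\beta_\omega/2}e^{\lambda\cdot x}\,\mathbb E\Big[F\Big(\frac{N'_I-ut}{\sqrt u}\Big);\ M'>x,\ |N'_I-ut|\le\delta u\Big]\to\int F\,d\nu_\omega .\tag{7}$$
*In the maximum model, (7) remains true if we also require that $Y_i(k)\le x_i$ for all $i\in I$ and all $k>q$ with $|k-N_i'|>u^{1/4}$.*

**Proof of Theorem 1.1.** Fix a small $\delta\in(0,\varepsilon)$. Call $n\in\mathbb N^d$ *high* if $Y_i(n_i)\ge a_iu-u^{2/3}$ for all $i$.

By A1, A2 and Chernoff's bound there is $T$ such that, outside an event of probability $O(e^{-2\gamma u})$,
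$$Y_i(k)\le-ck\quad\text{for all } i \text{ and all } k>Tu.\tag{8}$$
Suppose that $\sigma$ orders $s=n/u$ and that $\theta\ge0$ is close to $\lambda^\sigma$. The expectation $\mathbb E\exp\sum_i\theta_iY_i(n_i)$ factorises over the times $k$. The factors at the times $n_i$ are finite by A2, and the others equal $\exp\kappa(\theta_{\{i:n_i>k\}})$. Therefore
$$\mathbb P\{n\text{ is high}\}\le C\exp\big(-uF_{\sigma,s}(\theta)+Cu^{2/3}\big).$$
The function $F_{\sigma,s}(\theta)$ is continuous in $s$. By Lemma 2.1(iv) and compactness, finitely many choices of $\theta$ make it at least $\gamma+2c$ for all $s\in[0,T]^d$ at distance at least $\delta$ from $\mathcal O$. Sum over the $O(u^d)$ values of $n$. Outside an exceptional event of probability $O(e^{-(\gamma+c)u})$, (8) holds and every high $n$ has $n/u$ within $\delta$ of $\mathcal O$.

Suppose that $M>x$ and the exceptional event does not occur. By (8), $Y_i(N_i)\ge x_i-\ln(2Tu)$, so $N$ is high. By Lemma 2.1(i), exactly one scenario satisfies $|N_I-ut|\le\delta u$. Moreover,
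$$Y_i(k)<a_iu-u^{2/3}\quad\text{for all } i\text{ and all }k\le q,\tag{9}$$
since otherwise replacing $N_i$ by $k$ would give a high point far from $u\mathcal O$. Hence $N'=N$. In the maximum model $M'=M$, and in the sum model $M_i'>x_i-1/u$ for all $i$.

Since $M'\le M$, these observations and (7) with $F=1$ give (3) for $M'$. The exceptional event is negligible because $\lambda\cdot x=\gamma u+O(\sqrt u)$. Shifting $x$ by $1/u$ does not change the asymptotics, so (3) holds for $M$ as well.

In the maximum model, the weak convergence (7) allows us to replace the window $\delta u$ by $u^{2/3}$. By (9) and the last assertion of Theorem 2.2, given $E_\omega$ we have $|\tau_I^\pm-N_I|\le u^{1/4}$ with probability tending to one. Dividing (7) by its version with $F=1$ proves (ii). $\Box$

Under positive dependence, a single convex program gives the answer.

**Corollary 2.3.** *Suppose in addition that, on every box $[0,\theta]$ with $\theta\in K$, the function $\kappa$ is smooth and $\partial_i\partial_j\kappa>0$ for $i\ne j$. Then there is exactly one scenario. Its $\lambda$ is the unique maximiser of $a\cdot\theta$ on*
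$$K_*=\{\theta\ge0:\kappa(\theta_A)\le0\text{ for all }A\},$$
*and $m$ is the number of non-empty $A\subset I$ with $\kappa(\lambda_A)=0$.*

**Proof.** Take a scenario and put $f(A)=\kappa(\lambda_A)$ for $A\subset I$. Then
$$f(A)+f(A')\le f(A\cup A')+f(A\cap A'),$$
with strict inequality unless the two sets are nested. Let $I=J_1\supsetneq J_2\supsetneq\dots\supsetneq\emptyset$ be the sets $\{i:t_i>s\}$, on which $f$ vanishes. By Lemma 2.1(ii),
$$f(A\cap J_l)-f(A\cap J_{l+1})\le f\big((A\cap J_l)\cup J_{l+1}\big)\le0 .$$
Summing over $l$ gives $f(A)\le0$, so $\lambda\in K_*=\bigcap_\sigma K_\sigma$. By Lemma 2.1(iii), $\lambda$ is the unique maximiser on $K_*$.

The strict inequality shows that the zeros of $f$ form a chain. They are therefore all compatible, and one enumeration of $I$ serves for all scenarios. Lemma 2.1(iii) now determines $t$. $\Box$

**Examples 2.4.** a) Let $X$ be a planar Brownian motion with unit variances, drifts $-\mu_1,-\mu_2$, where $0<\mu_1<\mu_2$, and correlation $\rho=(\mu_1+\mu_2)/(2\mu_2)$. For this case Dębicki, Ji and Rolski (2020) showed only that $e^{2\mu_2u}\,\mathbb P\{M_1>u,M_2>u\}$ lies asymptotically between $1/2$ and $1$.

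Here $\lambda=(0,2\mu_2)$, $t_2=1/\mu_2$, $v_1=(\mu_2,\mu_2)$ and $Z(h)=G(t_2)+hv_1$. The symmetry $(G,h)\mapsto(-G,-h)$ shows that the condition $Z_1>0$ halves the integral in (6). Without that condition, (6) is the constant for $\mathbb P\{M_2>u\}=e^{-2\mu_2u}$. Hence
$$\mathbb P\{M_1>u,M_2>u\}\sim\tfrac12e^{-2\mu_2u}.$$
The limit of $\mu_2^{3/2}(\tau_2^\pm-u/\mu_2)/\sqrt u$ is not Gaussian. It has the skew-normal density $2\Phi'(z)\,\Phi\big(z\sqrt{(1-\rho)/(1+\rho)}\big)$, where $\Phi$ is the standard normal distribution function.

b) Customers arrive at Poisson rate $\alpha$, and each sends one job to each of $d$ exponential servers of rate $\mu>\alpha$. The stationary queue lengths $Q_i$ have the law of $M$, with
$$\kappa(\theta)=\alpha(e^{\sum_i\theta_i}-1)+\mu\sum_i(e^{-\theta_i}-1).$$
Let $z>1$ solve $\alpha(z+\dots+z^d)=d\mu$, and put $\lambda_i=\ln z$. Then $\kappa(\lambda_A)$ is a strictly convex function of $|A|$ that vanishes at $0$ and $d$. By symmetry, $\lambda$ maximises $\sum_i\theta_i$ on $K$. Thus $m=1$ and
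$$\mathbb P\{Q_1>n,\dots,Q_d>n\}\sim Cn^{-(d-1)/2}z^{-dn}.$$

## 3 Proof of Theorem 2.2

We decompose according to the location of the maximum and change the measure at that location. This device, in the spirit of Siegmund and Yakir (2000) and Dieker and Yakir (2014), replaces the double sum of the Gaussian argument. For $n\in\mathbb N^I$ with $|n-ut|\le\delta u$, set
$$p_u(n)=u^{|I|/2}e^{\lambda\cdot x}\,\mathbb P\{M'>x,\ N_I'=n\}.$$

**Step 1: change of measure.** Put $A(k)=\{i\in I:n_i>k\}$. These sets are compatible if $\delta$ is small. Let $\ell(n)$ be the number of $k\ge0$ with $\kappa(\lambda_{A(k)})<0$. We have
$$\sum_{i\in I}\lambda_iY_i(n_i)=\sum_{k\ge1}\big(\lambda_{A(k)}\cdot\xi(k)+\lambda_{A(k-1)\setminus A(k)}\cdot\eta(k)\big).\tag{10}$$
Let $\mathbb P_n$ be the exponential tilt of $\mathbb P$ by (10), with normalising constant $z_n$.

Under $\mathbb P_n$ the pairs $(\xi(k),\eta(k))$ are independent. Their laws come from a fixed finite family, and each has a finite exponential moment by A2. If $k$ is none of the $n_i$, then $\xi(k)$ has mean $\nabla\kappa(\lambda_{A(k)})$ and time $k$ contributes the factor $\exp\kappa(\lambda_{A(k)})$ to $z_n$. By Lemma 2.1(ii),
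$$z_n\le Ce^{-c\ell(n)}.\tag{11}$$

Define
$$R_i=M_i'-Y_i(n_i),\quad V_i=Y_i(n_i)-S_i(q)\quad(i\in I),\qquad V_j=M_j'-S_j(q)\quad(j\notin I).$$
The triple $(N',R,V)$ depends only on the pairs with $k>q$. The first $q$ steps are i.i.d. and tilted by $\lambda$; write $\mathbb P_\lambda,\mathbb E_\lambda$ for their law. Integrating them out gives
$$p_u(n)=z_n\,\mathbb E_n\big[g_u(x-V,R);\ N_I'=n\big],\tag{12}$$
where
$$g_u(w,r)=u^{|I|/2}\,\mathbb E_\lambda\big[e^{-\lambda\cdot(S(q)-w)};\ S_i(q)>w_i-r_i\ (i\in I),\ S_j(q)>w_j\ (j\notin I)\big].$$

**Step 2: two drift estimates.** First we show that
$$|n-ut|\le C\Big(1+\ell(n)+\max_{i\in I}|\mathbb E_nY_i(n_i)-a_iu|\Big).\tag{13}$$
Enumerate $I$ as $i_1,i_2,\dots$ so that $n$, and hence $t$, is non-decreasing. Put $I_l=\{i_l,i_{l+1},\dots\}$ and
$$\Delta_l=n_{i_l}-n_{i_{l-1}}-u(t_{i_l}-t_{i_{l-1}}),\qquad n_{i_0}=t_{i_0}=0.$$
Then
$$\mathbb E_nY_{i_l}(n_{i_l})-a_{i_l}u=\sum_{j\le l}\Delta_j\,\partial_{i_l}\kappa(\lambda_{I_j})+O(1).$$
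If $I_l$ is not tight, then $t_{i_l}=t_{i_{l-1}}$ and $|\Delta_l|\le\ell(n)$. If it is tight, the coefficient of $\Delta_l$ is positive by Lemma 2.1(ii). Induction on $l$ gives (13).

Next we show that, for $i\in I$ and $k\ge1$,
$$\mathbb E_n\big(Y_i(k)-Y_i(n_i)\big)\le-c|k-n_i|+C(1+\ell(n)).\tag{14}$$
Fix $\delta_0>0$ smaller than half of every positive difference among the numbers $0$ and $t_j$, $j\in I$. Take $\delta<\delta_0$.

Suppose that $|k-ut_i|\le\delta_0u$. For $k'$ between $k$ and $n_i$ we have $\{j:t_j>t_i\}\subset A(k')\subset\{j:t_j\ge t_i\}$. By Lemma 2.1(ii), the drift of coordinate $i$ is then at least $c$ before $n_i$ and at most $-c$ after $n_i$, except at no more than $\ell(n)+d$ times. This gives (14).

Suppose that $|k-ut_i|>\delta_0u$. Uniformly in $k$, we have $\mathbb E_nY_i(k)=u\varphi_i(k/u)+O(\delta u+1)$. The function $\varphi_i$ is piecewise linear with negative final slope, so Lemma 2.1(i) gives $\varphi_i(s)\le a_i-c|s-t_i|$. Thus (14) holds once $\delta$ is small compared with $\delta_0$.

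By (14) and Chernoff's bound,
$$\mathbb P_n\{Y_i(k)-Y_i(n_i)>-c|k-n_i|\}\le Ce^{-c|k-n_i|}\quad\text{if }|k-n_i|\ge C(1+\ell(n)).\tag{15}$$
On $\{N_I'=n\}$ we have $1\le e^{R_i}\le\sum_k\min(1,e^{Y_i(k)-Y_i(n_i)})$ in both models. Hence (15) and Minkowski's inequality give, for every $p\ge1$,
$$\mathbb E_n[e^{pR_i};\ N_I'=n]\le C_p(1+\ell(n))^p .\tag{16}$$

**Step 3: a uniform bound.** The vector $V_I$ is a sum of $O(u)$ independent terms with uniformly bounded exponential moments. So $\mathbb E_n\exp(C|V_I-\mathbb E_nV_I|/\sqrt u)$ is bounded for each fixed $C$. Apply Lemma 4.1(a), Hölder's inequality, (11) and (16) to (12):
$$p_u(n)\le Ce^{-c\ell(n)}(1+\ell(n))^C\exp\Big(-c\max_{i\in I}|\mathbb E_nY_i(n_i)-x_i|/\sqrt u\Big).$$
With (13) this yields
$$p_u(n)\le C\exp\big(-c\ell(n)-c|n-ut|/\sqrt u\big).\tag{17}$$
Directions in which $\ell$ grows are thus of Piterbarg type and contribute a convergent sum. The others are of Pickands type and each contribute a factor $\sqrt u$.

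**Step 4: the local constants.** Fix a longest chain $\mathbf A$ and $b\le m$, and write $B=B_b$. For $r\in\mathbb Z^B$, let $\mathbb P^r$ be the law of a two-sided independent sequence whose $k$-th pair is tilted as in (10), with
$$A(k)=A_{b+1}\cup\{i\in B:r_i>k\}.$$
Let $z(r)$ be the product of the normalising factors. All but finitely many of them equal one. No set strictly between $A_{b+1}$ and $A_b$ is tight, so $z(r)\le Ce^{-c|r|}$ when $\min_ir_i=0$.

By Lemma 2.1(ii), each coordinate $i\in B$ has positive drift to the left of $\min r$ and negative drift to the right of $\max r$. So, when $\min r=0$, (15) and (16) hold under $\mathbb P^r$ with $|r|$ in place of $\ell(n)$. Let $N_i^\infty$ be the first maximiser of $Y_i(k)-Y_i(r_i)$ over $k\in\mathbb Z$, and let $R_i^\infty$ be the functional (1) of these differences. Put
$$c_b(r)=z(r)\,\mathbb E^r\Big[\exp\Big(\sum_{i\in B}\lambda_iR_i^\infty\Big);\ N^\infty=r\Big].$$

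Split the expectation in (4) according to the first maximisers on $[1,T]$, written as $k_0+r_i$ with $\min r=0$, and tilt as in Step 1. Each term is at most $Ce^{-c|r|}$, and it tends to $c_b(r)$ as $k_0\to\infty$ and $T-k_0\to\infty$. Hence the limit (4) exists and
$$\mathcal H_{\mathbf A,b}=\sum_{r:\,\min r=0}c_b(r)<\infty .\tag{18}$$

For positivity, choose $r\in\mathbb Z^B$ with $\mathbb P^0\{N^\infty=r\}>0$. The laws $\mathbb P^0$ and $\mathbb P^r$ are equivalent, since they differ by a tilt of finitely many pairs. So $c_b(r)>0$. As $c_b$ is invariant under a common shift of the $r_i$, the sum (18) is positive.

**Step 5: the pointwise limit.** Fix $h\in\mathcal C_{\mathbf A}$ and $r\in\mathbb Z^I$ with minimum zero on each $B_b$. Let $n_i=T_b+r_i$ for $i\in B_b$, where $(T_b-us_b)/\sqrt u\to h_b$. We claim that
$$p_u(n)\to\psi_{\mathbf A}(h)\prod_{b\le m}c_b\big((r_i)_{i\in B_b}\big)\prod_{i\in I}\bar\lambda_i^{-1}.\tag{19}$$

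Consider first the local variables. The $T_b$ are at least $c\sqrt u$ apart, $\ell(n)$ is bounded, and $z_n$ is the product of the $m$ factors $z(r)$ from Step 4. By (15), the variables $(\mathbf 1\{N_i'=n_i\},R_i)$, $i\in B_b$, change by $o(1)$ in probability if we compute them from the window $|k-T_b|\le u^{1/4}$ only. These windows are disjoint, and on each the law is a shift of $\mathbb P^r$. So the local variables converge jointly to their two-sided versions, independently for different $b$.

Consider next $V$. In this paragraph put $T_0=q$ and replace $s_0$ by $\varepsilon$. For $1\le b\le m$ and $p\in[0,1]$, let
$$k=\lfloor(1-p)T_{b-1}+pT_b\rfloor,\qquad s=(1-p)s_{b-1}+ps_b.$$
Apply Donsker's theorem on each of the $m$ stretches. Jointly in $b$ and as processes in $p$,
$$\frac{S(k)-S(q)+qv_1-u\varphi(s)}{\sqrt u}-y\ \xrightarrow{d}\ G(s)-G(\varepsilon)+(1-p)D_{b-1}(h)+pD_b(h).\tag{20}$$
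Three corrections are $O(\ln u)$ in probability: replacing $S$ by $Y$, replacing the sum in (1) by the maximum, and including the times after $T_m$, where all drifts are negative.

Let $j\notin I$. If $\max\varphi_j>a_j$, then $(V_j+qv_{1,j}-x_j)/\sqrt u\to\infty$ in probability. If $\max\varphi_j=a_j$, only the pairs $(b,p)$ with $\varphi_j(s)=a_j$ contribute to the limit of the maximum, since the limit in (20) is continuous. On a stretch with $s_{b-1}=s_b$, that limit is linear in $p$, so only its endpoints matter. A contact at $s\in(s_{b-1},s_b)$ forces $v_{b,j}=0$ and so $D_{b-1,j}=D_{b,j}$. Together with the values of (20) at $p=1$, this proves
$$(V+qv_1-x)/\sqrt u\ \xrightarrow{d}\ \widetilde Z:=Z(h)-G(\varepsilon).$$
Setting the pairs inside the $m$ windows to zero changes $V$ by $O(u^{1/4})$ in probability. Hence $\widetilde Z$ is independent of the limits of the local variables.

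Now apply Lemma 4.1(b) in (12). Lemma 4.1(a) and (16) give uniform integrability. We obtain (19) with $\psi_{\mathbf A}(h)$ replaced by
$$\mathbb E\int_{z'>-\widetilde Z_{I^c}}f(-\widetilde Z_I,z')\,dz',$$
where $f$ is the density of $G(\varepsilon)$. Since $G(\varepsilon)$ is independent of $\widetilde Z$, this expression equals (5). It is positive because $f>0$.

**Step 6: summation.** Associate with each $n$ the chain formed by the tight sets among the $A(k)$, $k\ge0$. Suppose that it has $m'$ members and successive differences $B_1,\dots,B_{m'}$. Write $n_i=T_b+r_i$ for $i\in B_b$, where $T_b=\min_{i\in B_b}n_i$. Then $|r|\le\ell(n)$. By (17), the sum of $p_u(n)$ over all $n$ with this chain is $O(u^{m'/2})$.

The left side of (7) equals
$$u^{-m/2}\sum_nF\big((n-ut)/\sqrt u\big)\,p_u(n),$$
so only longest chains contribute. Fix such a chain $\mathbf A$ and fix $r$. Write the normalised sum over $(T_b)$ as an integral over $h\in\mathbb R^m$, with $T_b=\lfloor us_b+h_b\sqrt u\rfloor$. For $h\in\mathcal C_{\mathbf A}$, the chain of $n$ is eventually $\mathbf A$. For $h$ outside the closure of $\mathcal C_{\mathbf A}$, it eventually is not. By (17), the integrand is at most $Ce^{-c|r|-c|h|}$.

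Dominated convergence, (19) and (18) now give (7) and show that $\nu_\omega$ is finite. It is non-zero by the positivity statements in Steps 4 and 5.

It remains to check that the extra requirement in the maximum model does not change (19). By (15), with $\mathbb P_n$-probability tending to one,
$$Y_i(k)\le Y_i(n_i)-cu^{1/4}\quad\text{for all } i\in I \text{ and } k>q \text{ with } |k-n_i|>u^{1/4}.$$
This event depends only on the pairs after time $q$, so its complement is negligible in (12) by uniform integrability. On the event itself, the requirement can fail only if $Y_i(n_i)>x_i+cu^{1/4}$ for some $i\in I$. The exponential weight in $g_u$ is then at most $e^{-c\lambda_iu^{1/4}}$, which is negligible too. $\Box$

## 4 Appendix: Dominating Points and a Local Limit Lemma

**Proof of Lemma 2.1.** We begin with (iv). Let $\sigma$ order $s$, put $\lambda=\lambda^\sigma$, and suppose that $F_{\sigma,s}(\theta)\le\gamma$ for all $\theta\ge0$ near $\lambda$. Since $F_{\sigma,s}(\lambda)\ge a\cdot\lambda\ge\gamma$, both inequalities are equalities. Thus $\kappa(\lambda_{\{i:s_i>r\}})=0$ for all $r\ge0$, and $\lambda$ is a local maximum of $F_{\sigma,s}$ on the orthant. The first-order conditions read
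$$\partial_iF_{\sigma,s}(\lambda)=a_i-\varphi_i(s_i)\le0,\quad\text{with equality if }\lambda_i>0.$$
So $(\lambda,s_I)$ is a scenario and $s\in\mathcal O$. This proves (iv).

For existence, take $\sigma$ attaining the minimum in (2). A small positive multiple of $(1,\dots,1)$ satisfies all constraints strictly. By the Kuhn–Tucker theorem (Rockafellar (1970), Theorem 28.2), there are multipliers $\Delta_l\ge0$ such that $a\cdot\theta-\sum_l\Delta_l\kappa(\theta_{\sigma[l]})\le\gamma$ for all $\theta\ge0$ near $\lambda^\sigma$. By (iv), the point with $s_{\sigma(l)}=\Delta_1+\dots+\Delta_l$ lies in $\mathcal O$. Hence a scenario exists.

The remaining claims rest on a comparison. Let $(\lambda,t)$ be a scenario with path $\varphi$. Let $\lambda'\ge0$, let $t'$ be a vector of times indexed by its support, and put $\theta'(r)=\lambda'_{\{i:t_i'>r\}}$. Then
$$a\cdot\lambda'\ge\gamma,\quad\kappa(\theta'(r))\le0\ \text{ for all } r,\quad\varphi_i(t_i')\ge a_i\ \text{ whenever }\lambda'_i>0\quad\Longrightarrow\quad(\lambda',t')=(\lambda,t).\tag{21}$$
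Indeed, $\kappa(\theta(r))=0$, so strict convexity gives $(\theta'(r)-\theta(r))\cdot\nabla\kappa(\theta(r))\le0$, with equality only if $\theta'(r)=\theta(r)$. Therefore
$$\gamma\le\sum_i\lambda_i'\varphi_i(t_i')=\int_0^\infty\theta'\cdot\nabla\kappa(\theta)\,dr\le\int_0^\infty\theta\cdot\nabla\kappa(\theta)\,dr=a\cdot\lambda=\gamma ,$$
which forces $\theta'=\theta$.

Let $s\in\mathcal O_\omega$ be ordered by $\sigma$. Apply (21) with any maximiser $\lambda'$ on $K_\sigma$ and with $t_i'=s_i$. It shows that $\lambda$ is the unique maximiser on $K_\sigma$ and that $s_I=t$. Since $\mathcal O_\omega$ is a product set, this proves the first claims of (i) and (iii). The second claim of (i) is (21) for the scenario $\omega'$, with $(\lambda,t)$ as the competing pair.

If $A$ is compatible and non-empty, ties in $s\in\mathcal O_\omega$ can be broken so that $A=I\cap\sigma[l]$ for some $l$. Hence $\kappa(\lambda_A)\le0$. The signs in (ii) follow from
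$$0\ge\kappa(\lambda_{A'})>\nabla\kappa(\lambda_A)\cdot(\lambda_{A'}-\lambda_A),$$
where $A'$ is $A$ with $i$ removed or added.

Finally, enumerate $I$ so that $t$ is non-decreasing, and let $I_l=\{i_l,i_{l+1},\dots\}$. If $\kappa(\lambda_{I_l})<0$, then $t_{i_l}=t_{i_{l-1}}$. Otherwise $\partial_{i_l}\kappa(\lambda_{I_l})>0$, and the equation $\varphi_{i_l}(t_{i_l})=a_{i_l}$ determines $t_{i_l}$ from the earlier times. This completes (iii). It also shows that each permutation arises from at most one scenario, so there are at most $d!$ of them. $\Box$

In the last lemma, $v=\nabla\kappa(\lambda)$ and $f$ is the density of $N(0,\varepsilon\nabla^2\kappa(\lambda))$. In the lattice case we take $w\in\mathbb Z^d$ and $r=0$.

**Lemma 4.1.** *(a) For large $u$, all $w$ and all $r\ge0$,*
$$g_u(w,r)\le C\exp\big(C|r|-c|w_I-qv_I|/\sqrt u\big).$$
*(b) If $r_u\to r$ and $(w_u-qv)/\sqrt u\to z\in\mathbb R^I\times[-\infty,\infty)^{I^c}$, then*
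$$g_u(w_u,r_u)\to\prod_{i\in I}\frac{e^{\lambda_ir_i}}{\bar\lambda_i}\int_{z'>z_{I^c}}f(z_I,z')\,dz' .$$
*If $I^c$ is empty, the integral means $f(z)$.*

**Proof.** Tilting preserves A3. The local limit theorem of Stone (1965, 1967) states that, for each fixed cube $Q$ and uniformly in $w$,
$$u^{d/2}\,\mathbb P_\lambda\{S(q)\in w+Q\}=\operatorname{vol}(Q)\,f\big((w-qv)/\sqrt u\big)+o(1).\tag{22}$$
In the lattice case the same holds for point probabilities, with $\operatorname{vol}(Q)$ replaced by one.

Split $S(q)$ into two independent halves. If $S(q)\in w+[0,1]^d$, one half deviates from its mean by at least $(|w-qv|-1)/2$. Apply Chernoff's bound to that half and the local limit theorem to the other. This gives
$$\mathbb P_\lambda\{S(q)\in w+[0,1]^d\}\le Cu^{-d/2}e^{-c|w-qv|/\sqrt u}.\tag{23}$$
Sum (23) over unit cubes in the coordinates outside $I$. Then sum over the cubes with corners $w_I-r+l$, $l\in\mathbb Z_{\ge0}^I$, on which the weight is at most $\exp\sum_i\lambda_i(r_i-l_i)$. This proves (a).

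For (b), first restrict $S_I(q)-w_I$ and $(S_{I^c}(q)-qv_{I^c})/\sqrt u$ to bounded sets. There (22) applies on a fine grid of cubes, and the sums converge to the corresponding integrals. By (23), the restriction can be removed. The factor for $i\in I$ is $\int_{-r_i}^\infty e^{-\lambda_is}ds$ in the non-lattice case and $\sum_{s\ge1}e^{-\lambda_is}$ in the lattice case. $\Box$
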